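# Vector Coded Caching with Dirty-Paper Precoding Achieves the Large-System Downlink Capacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vector coded caching serves $G$ groups of cache-aided users at once by adding $G$ precoded vectors, which share the transmit power. Its finite-SNR throughput is known for several linear precoders, but it has not been known whether a better scheme could avoid this power split. We determine the sum capacity of a transmission stage with $L\to\infty$ antennas and $cL$ users per group in i.i.d. Rayleigh fading, for every $G$, every load $c$ and every power $P$. The encoder is arbitrary. The decoders are arbitrary, except that they use channel knowledge only through the Gram matrix of their own group and through a reference signal of bounded rate, such as the cached interference to be cancelled. As that rate grows, the capacity tends to $G$ times the cacheless capacity at power $P/G$. It is achieved by vector coded caching with dirty-paper precoding, and it strictly exceeds the known MF, ZF and RZF throughputs. The converse improves the standard side-information bound by $10\log_{10}G$ dB. It rests on a new comparison inequality for Haar unitary matrices.

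**Index Terms.** Coded caching, broadcast channel, sum capacity, dirty-paper coding, random matrix analysis.

## I. Introduction

Coded caching [1] uses content stored at the receivers to remove interference. Early multi-antenna schemes beamformed XORs of subfiles [2], [3], and their caching gain was added to the multiplexing gain. Vector coded caching [4] instead superimposes $G$ precoded vectors, one for each of $G$ groups of users with a common cache state. Each group cancels the other $G-1$ vectors using its cache, so that the two gains multiply.

Zhao, Bazco-Nogueras and Elia [5] computed the finite-SNR throughput of this scheme under matched-filter (MF), zero-forcing (ZF) and regularized ZF (RZF) precoding. Later work treats multi-antenna receivers, pathloss and fairness [6], and satellite downlinks [7]. These are all achievability results, and in all of them the groups divide the transmit power. Such a division is not always necessary: with one antenna, an XOR serves $G$ users, each at full power. It is therefore natural to ask whether multicasting, lattice coding or another nonlinear scheme could do the same with many antennas.

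The known converses do not answer this question. Degrees-of-freedom bounds such as [8], [9] cannot detect a constant factor in power. At finite SNR, the standard side-information bound conditions on the messages cached by a group and then grants that group the entire power, which leaves a gap of $10\log_{10}G$ dB. Gaussian broadcast channels with receiver side information are already difficult with three receivers [10]. We know of no earlier finite-SNR capacity result for the setting of [5].

### Structure of Paper and Current Contributions

Section II describes the model. Section III gives the capacity (Theorem 1), which replaces the three achievable rates of [5, Theorems 1–3] by a larger rate and a matching converse. Section IV optimizes the number of streams, Section V evaluates the formulas, and Section VI states what remains open. The longer proofs are in the appendices.

Achievability combines the scheme of [4], [5] with classical dirty-paper coding [11]–[13]. The main contribution is the converse, whose key step is Lemma 1. That lemma is related to Gordon's inequality [14], to the kinematic formula for convex cones [15], and to the Wasserstein bound of Montanari and Zhou for Gaussian projections [16]. We need a sharp constant for Haar matrices, without convexity and for complex matrix-valued inputs. The proof borrows Mourrat's technique of working at a maximizer of a penalized free energy [17]. It also uses the symmetry of matrix overlaps, discovered by Panchenko [18], which we derive by adapting Talagrand's positivity argument (see [19]). Recent exact free-energy formulas for Haar disorder [20] concern specific spin models and are not used here.

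*Notations:* $[n]=\{1,\dots,n\}$. The norm $\|\cdot\|$ is the Euclidean or Frobenius norm, and $\|\cdot\|_{\rm op}$ is the operator norm. For a subspace $V$, $\mathsf P_V$ is the orthogonal projector and $\mathsf P_V^\perp=I-\mathsf P_V$. We write $\preceq$ for the semidefinite order and $h(\cdot)$ for differential entropy. Rates are in nats.

## II. System Model and Problem Description

### A. System Model

We consider one transmission stage of [5]. A base station with $L$ antennas serves $G$ groups of $Q$ single-antenna users. User $k$ of group $g$ wants a message $W_{g,k}$, and all messages are independent and uniform. Write $W_g$ for the messages of group $g$, and $W_{-g}$ for those of the other groups. Every user of group $g$ has $W_{-g}$ in its cache.

At time $t\in[n]$, group $g$ receives
$$y_{g,t}=H_{g,t}x_t+z_{g,t}\in\mathbb C^Q .$$
The entries of all matrices $H_{g,t}\in\mathbb C^{Q\times L}$ and all noise vectors are i.i.d. $\mathcal{CN}(0,1)$. We write $H$ for the collection of all channel matrices. All terminals share a random variable $\omega$ that is independent of the messages, channels and noise. It may include any further cached content.

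### B. Codes and Receivers

The encoder is any map $x_t=x_t(W_1,\dots,W_G,H,\omega)$ with $\frac1n\sum_t\mathbb E\|x_t\|^2\le P$.

A receiver in [5] uses its cache and its channel knowledge to synthesize the inter-group interference, which is one complex number per channel use. The next definition allows any computation with an output of comparable rate.

**Definition 1** *(Receivers with reference rate $b$).* Group $g$ forms a reference $A_g$, which is any randomized function of $(H,W_{-g},\omega)$ satisfying
$$I(A_g;H\mid W_{-g},\omega)\le nQb. \tag{1}$$
Each user of the group decodes by an arbitrary function of its own $n$ received symbols, $A_g$, $W_{-g}$, $\omega$ and the Gram matrices $(H_{g,t}H_{g,t}^H)_{t\le n}$.

**Definition 2** *(Sum capacity).* $C_b(L)$ is the supremum of the sum-rates achievable with such receivers, with error probability tending to zero as $n\to\infty$.

**Remark 1.** The reference can carry a bounded number of interference samples and effective channel gains per user and channel use, with a precision that improves as $b$ grows. This is the channel knowledge used by the receivers of [5], by XOR-multicast receivers, and by successive decoders of a bounded number of streams. Definition 1 excludes decoders that depend on the entire channel matrix in an unrestricted way.

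## III. Analysis of the Capacity and of the Gain over MISO

Throughout, $G$ and $P$ are fixed and $Q/L\to c\in(0,\infty)$. For $p>0$, let $\tau=\tau(c,p)>1$ be the positive root of $c(\tau-1)(\tau+p)=p\tau$, and define
$$f_c(p)=\ln\Big(1+\frac p\tau\Big)+c\Big(\ln\tau-1+\frac1\tau\Big). \tag{2}$$
Differentiation shows that this root minimizes the right side of (2) over $\tau\ge1$. Hence $f_c'(p)=1/(\tau+p)$.

We use two standard limits [21], [22]. Let $H_0$ be a $Q\times L$ matrix with i.i.d. $\mathcal{CN}(0,1)$ entries and rows $\mathbf h_k$, and let $T_0=(I+\frac pQH_0^HH_0)^{-1}$. Then
$$\frac1L\,\mathbb E\ln\det T_0^{-1}\to f_c(p),\qquad \mathbb E\Big|\frac1L\mathbf h_kT_0\mathbf h_k^H-\frac1{\tau+p}\Big|\to0. \tag{3}$$
The second limit restates the convergence of the uplink MMSE SINR to $\tau-1$. The quantity $f_c(P)$ is the cacheless downlink capacity per antenna [23].

### A. Sum Capacity

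**Theorem 1.** *For every $b\in(0,\infty)$, with $\delta_b=P/(e^b-1)$,*
$$G f_c\Big(\frac{P}{G(1+\delta_b)}\Big)\le\liminf_{L\to\infty}\frac{C_b(L)}L\le\limsup_{L\to\infty}\frac{C_b(L)}L\le Gf_c\Big(\frac PG\Big).$$
*In particular, as $b\to\infty$ the capacity per antenna tends to $Gf_c(P/G)$.*

*Proof.* The upper bound is proved in Appendix I. For the lower bound we use the following result [11]–[13]. For a single group with channel $H_0$, power $p$ and noise variance $\sigma^2$, dirty-paper coding achieves the ergodic sum-rate
$$\mathbb E\ln\det\Big(I+\frac{p}{Q\sigma^2}H_0^HH_0\Big).$$
The beamformers are those of the dual uplink with equal powers. The decoders need only the effective gains, which are functions of $H_0H_0^H$.

Encode each group separately in this way, with $p=P/G$ and $\sigma^2=1+\delta_b$. Multiply each group's signal by an independent uniform phase taken from $\omega$, and transmit $x_t=\sum_gx_{g,t}$. The total power is at most $P$.

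The interference at group $g$ is $H_{g,t}\sum_{g'\ne g}x_{g',t}$, which is a function of $(H,W_{-g},\omega)$. Since $H_{g,t}$ is independent of the other groups' signals, its average power per user is at most $P$. Let $A_g$ be this interference plus i.i.d. $\mathcal{CN}(0,\delta_b)$ noise. The Gaussian capacity bound gives
$$I(A_g;H\mid W_{-g},\omega)\le nQ\ln(1+P/\delta_b)=nQb.$$
Subtracting $A_g$ leaves the single-group channel with noise variance $1+\delta_b$, and (3) completes the proof. ∎

### B. The Two Lemmas behind the Converse

The converse splits the signal seen by each group into two parts. One lies in a random subspace that is independent of the messages. Like the state in dirty-paper coding, it can be revealed to the receivers at negligible cost. The first lemma implies that the remaining parts, summed over the groups, have power at most $P+o(1)$.

**Lemma 1.** *For every $N$ there is a sequence $\epsilon_L\to0$ with the following property. Let $U$ be a Haar unitary $L\times L$ matrix, and let $X\in\mathbb C^{L\times N}$ be a random matrix with $\|X\|\le1$ that may depend on $U$ in any way. Then $(X,UX)$ can be coupled with a pair $(F,V)$ of independent, uniformly distributed $2N$-dimensional subspaces of $\mathbb C^L$ so that*
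$$\mathbb E\|\mathsf P_V^\perp UX\|^2\le\mathbb E\|\mathsf P_FX\|^2+\epsilon_L .$$

*Proof.* See Appendix II. ∎

The second lemma converts power into rate. It is a Lagrangian form of Sato's bound [24], with the worst-case noise of [13].

**Lemma 2.** *Fix $p>0$ and put $\lambda=Lf_c'(p)$. To each $Q\times L$ matrix $H_0$ one can associate a covariance $S\succ0$ and a number $\varphi(H_0)$ such that:*

1. *$\mathbf h_kS\mathbf h_k^H\le1$ for every row $\mathbf h_k$ of $H_0$.*
2. *If $\xi\sim\mathcal{CN}(0,S)$ is independent of $d$, then $h(d+\xi)-h(\xi)\le\lambda\mathbb E\|d\|^2+\varphi(H_0)$.*
3. *For Rayleigh $H_0$, $\mathbb E\varphi(H_0)\le L\big(f_c(p)-pf_c'(p)\big)+o(L)$.*

*Proof.* Define
$$\varphi(H_0)=\max_D\big\{\ln\det(I+H_0^HDH_0)-\lambda\operatorname{tr}D\big\},$$
where $D\succeq0$ is diagonal. Let $T=(I+H_0^HDH_0)^{-1}$ at a maximizer. Optimality gives $\mathbf h_kT\mathbf h_k^H\le\lambda$, with equality when $D_{kk}>0$. Thus $S=T/\lambda$ satisfies the first claim, and $L-\operatorname{tr}T=\lambda\operatorname{tr}D$.

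The second claim follows from this identity and
$$h(d+\xi)\le L\ln(\pi/\lambda)+\lambda\mathbb E\|d+\xi\|^2,\qquad h(\xi)=L\ln(\pi e/\lambda)+\ln\det T.$$

Finally, $D_{kk}\mathbf h_kT\mathbf h_k^H\le1$ implies $D_{kk}\le1/\lambda=O(1/L)$. Bounding the concave objective by its tangent at $(p/Q)I$ gives
$$\varphi(H_0)\le\ln\det T_0^{-1}-\lambda p+O(1/L)\sum_k\big|\mathbf h_kT_0\mathbf h_k^H-\lambda\big|.$$
The third claim now follows from (3). ∎

### C. Gains over Linear Precoding and over Cacheless MISO

**Corollary 1.** *Let $p=P/G$ and $\tau=\tau(c,p)$. The capacity per antenna $Gf_c(p)$ exceeds each of the MF, ZF and RZF rates per antenna in [5] by at least*
$$G\Big[\ln\Big(1+\frac p\tau\Big)-\frac p{\tau+p}\Big]>0 .$$
*Its ratio to the cacheless capacity at the same load is $Gf_c(P/G)/f_c(P)$.*

*Proof.* After cache-aided cancellation, each scheme in [5] is single-group RZF at power $p$, with a particular or limiting value of the regularization. The largest limiting SINR over all regularizations is $\tau-1$ [25]. These schemes therefore achieve at most $Gc\ln\tau$ per antenna. Subtract this from $Gf_c(p)$ and use $c(1-1/\tau)=p/(\tau+p)$. The ratio is immediate from Theorem 1. ∎

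## IV. Optimizing the Number of Streams

**Corollary 2.** *The function $f_c(p)$ is increasing and concave in $c$, with supremum $\ln(1+p)$. The load-optimized capacity per antenna is therefore $G\ln(1+P/G)$, and the gain over the load-optimized cacheless downlink is*
$$\mathcal G^\star=\frac{G\ln(1+P/G)}{\ln(1+P)} .$$

*Proof.* By the minimizing property of $\tau$, $f_c(p)$ is a minimum of affine functions of $c$, and its derivative in $c$ is $\ln\tau-1+1/\tau>0$. The choice $\tau=1$ gives $f_c(p)\le\ln(1+p)$. Since $\tau(c,p)\to1$ as $c\to\infty$, this bound is approached. ∎

The gain $\mathcal G^\star$ tends to $G$ at high SNR and to $1$ at low SNR. At a fixed SNR it is less than $P/\ln(1+P)$, however large $G$ is. Thus the SNR limits the caching gain even when the file size does not.

## V. Numerical Results

Table I evaluates the large-system formulas for $G=6$, without channel-estimation overhead. The MF, ZF and RZF columns are from [5], whose ZF formula requires $c<1$. The last column is the side-information bound $Gf_c(P)$.

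**Table I.** Sum-rate in nats per channel use per antenna.

| $P$ | $c$ | MF | ZF | RZF | Best RZF, $Gc\ln\tau$ | Capacity | Side-information bound |
|---|---|---|---|---|---|---|---|
| 10 dB | 0.5 | 2.43 | 2.94 | 3.34 | 3.48 | **3.94** | 8.34 |
| 10 dB | 1 | 2.91 | – | 3.16 | 3.80 | **4.79** | 11.33 |
| 20 dB | 0.5 | 3.18 | 8.62 | 8.70 | 8.76 | **9.77** | 15.00 |
| 20 dB | 1 | 3.99 | – | 7.73 | 9.17 | **13.65** | 22.80 |

At half load, the RZF scheme of [5] attains about 85–89% of capacity. At full load the gap is much larger. The load-optimized gain $\mathcal G^\star$ is $2.45$ at 10 dB and $3.73$ at 20 dB.

## VI. Conclusions

In the large-antenna limit, the power split of vector coded caching cannot be avoided by any encoder that works with the receivers of Definition 1. Superposition across groups, with dirty-paper coding inside each group, is optimal at every SNR and every load.

The converse has three limits of scope. It concerns one transmission stage, and does not address other cache placements or coding across stages. It assumes fading that is independent across channel uses, so it does not cover coherence blocks that grow with $L$. Finally, it needs the bound (1). For decoders with unrestricted use of $H$, our arguments only place the capacity per antenna between $Gf_c(P/G)$ and $Gf_c(P)$. We expect the lower value to be correct there too, but we have not proved it.

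## Appendix I: Proof of the Upper Bound in Theorem 1

Fix an integer $m$ and constants $B,\varepsilon>0$, and put $N=m^G$. Consider a code in which group $g$ has sum-rate $R_g$. Every $o(\cdot)$ term below refers to $L\to\infty$ and is uniform over codes and block lengths.

### A. An Array of Messages

Draw $m$ independent copies $W_g^1,\dots,W_g^m$ of each $W_g$, and call the whole collection $\mathcal W$. Each index $\mathbf j\in[m]^G$ selects the messages $W^{\mathbf j}=(W_1^{j_1},\dots,W_G^{j_G})$. Let $x_t^{\mathbf j}$ be the corresponding encoder output, with the same $H$ and $\omega$ for all $\mathbf j$. Collect these vectors as the columns of $X_t\in\mathbb C^{L\times N}$. Set
$$J_t=\mathbf 1\{\|X_t\|^2>BN\},\qquad \hat X_t=(1-J_t)X_t.$$
By Markov's inequality, $\frac1n\sum_t\Pr(J_t=1)\le P/B$.

Draw independent Haar unitaries $U_{g,t}$, independent of everything so far, and put $\bar H_{g,t}=H_{g,t}U_{g,t}^H$. By unitary invariance, $\bar H_{g,t}$ is Rayleigh and the $U_{g,t}$ are independent of $\mathcal L=(\mathcal W,\omega,\bar H)$. Moreover, $H_{g,t}=\bar H_{g,t}U_{g,t}$, and $\bar H_{g,t}$ determines the Gram matrix known to the decoders.

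### B. Sharing the Power

We maintain a list of mutually independent variables, which initially consists of $\mathcal L$ and all the $U_{g,t}$. Treat the pairs $(g,t)$ one at a time.

Conditionally on all other members of the list, $U_{g,t}$ is Haar. Apply Lemma 1 to $\hat X_t/\sqrt{BN}$ under this conditional law, and enlarge the probability space by the resulting pair $(F_{g,t},V_{g,t})$. The coupling can be chosen measurably, since it is an optimal transport plan [26, Cor. 5.22]. The conditional law of the new pair does not depend on the conditioning. We may therefore replace $U_{g,t}$ by this pair in the list and retain independence.

At the end, all the subspaces are uniform, mutually independent and independent of $\mathcal L$. They satisfy
$$\mathbb E\|\mathsf P^\perp_{V_{g,t}}U_{g,t}\hat X_t\|^2\le\mathbb E\|\mathsf P_{F_{g,t}}\hat X_t\|^2+BN\epsilon_L .$$
Independent uniform subspaces of fixed dimension are asymptotically orthogonal, so $\mathbb E\|\sum_g\mathsf P_{F_{g,t}}\|_{\rm op}\to1$. Summing over $g$ and using $\|\hat X_t\|^2\le BN$ gives
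$$\frac1{nN}\sum_{g,t}\mathbb E\|\mathsf P^\perp_{V_{g,t}}U_{g,t}\hat X_t\|^2\le P+o(1). \tag{4}$$

### C. Bounding the Rate of One Group

Fix $g$ and $\mathbf j$, and drop the group index from $\bar H_{g,t}$, $U_{g,t}$ and $V_{g,t}$. Symbols without a time index denote whole sequences. Let $\mathcal N=(\bar H,W^{\mathbf j}_{-g},\omega)$. Generate the reference $A$ from $(H,W_{-g}^{\mathbf j},\omega)$ using fresh randomness. The same $A$ serves all $m$ values of $j_g$.

Put $\Pi_t=\mathsf P_{V_t}$ if $J_t=0$, and $\Pi_t=I$ if $J_t=1$. Define
$$s_t=\Pi_tU_tx_t^{\mathbf j}+\nu_t,\qquad d_t=U_tx_t^{\mathbf j}-s_t,$$
where $\nu_t\sim\mathcal{CN}(0,\varepsilon\Pi_t/\operatorname{rank}\Pi_t)$ is fresh noise. By (4), the quantity $\frac1n\sum_t\mathbb E\|d_t\|^2$, averaged over $\mathbf j$ and summed over $g$, is at most $P+G\varepsilon+o(1)$.

Apply Lemma 2 with $p=P/G$. Realize the receiver noise as $\bar H_t\xi_t+z'_t$, where $\xi_t\sim\mathcal{CN}(0,S(\bar H_t))$ and $z_t'$ has independent Gaussian entries that bring each user's noise variance up to one. No user's error probability changes. The received vector is now
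$$y_t=\bar H_t(s_t+d_t+\xi_t)+z_t'.$$

Write $M=W_g^{j_g}$. Fano's inequality and the chain rule give
$$n(R_g-\eta_n)\le I(M;V,A\mid\mathcal N)+I(M;J,s\mid V,A,\mathcal N)+I(M;y\mid J,s,V,A,\mathcal N), \tag{5}$$
where $\eta_n\to0$ as $n\to\infty$ for fixed $L$. We bound the three terms in turn.

*First term.* The messages $W_g^1,\dots,W_g^m$ are independent of each other and of $(V,\mathcal N)$. Hence
$$\sum_{j=1}^mI(W_g^j;V,A\mid\mathcal N)\le I(W_g^1,\dots,W_g^m;A\mid V,\mathcal N)\le I(H;A\mid W^{\mathbf j}_{-g},\omega)\le nQb.$$
The middle step holds because $A$ is conditionally independent of all the other variables given $(H,W_{-g}^{\mathbf j},\omega)$. The first term is therefore at most $nQb/m$ on average over $j_g$.

*Second term.* The flags $J$ carry at most $n\ln2$ nats. Given $(J_t,V_t)$, the vector $s_t$ is the output of a Gaussian channel of dimension $2N$ or $L$, with total noise power $\varepsilon$. The Gaussian capacity bound and Jensen's inequality bound the second term by
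$$n\Big[\ln2+2N\ln\Big(1+\frac P\varepsilon\Big)+L\,\frac PB\ln\Big(1+\frac B\varepsilon\Big)\Big].$$

*Third term.* Given $s$ and $\bar H$, the output $y$ is a degraded version of $d+\xi$. By Lemma 2, this term is at most
$$\sum_t\big[h(d_t+\xi_t\mid\bar H_t)-h(\xi_t\mid\bar H_t)\big]\le\lambda\sum_t\mathbb E\|d_t\|^2+nL\big(f_c(p)-pf_c'(p)+o(1)\big).$$

Now average (5) over $\mathbf j$, sum over $g$, and use $Gp=P$. Letting $n\to\infty$ and then $L\to\infty$ yields
$$\limsup_{L\to\infty}\frac{C_b(L)}L\le Gf_c(p)+G\Big[\varepsilon f_c'(p)+\frac{cb}m+\frac PB\ln\Big(1+\frac B\varepsilon\Big)\Big].$$
Let $m\to\infty$ and $B\to\infty$, and finally let $\varepsilon\to0$. ∎

## Appendix II: Proof of Lemma 1

We dualize the coupling problem and define an interpolating free energy. We then establish three properties of its maximizer, and use them to locate that maximizer at the end of the interpolation.

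### A. Duality and Interpolation

Fix $\delta\in(0,1/2)$. Take a $\delta$-net of the unit ball of $\mathbb C^{L\times N}$ with at most $(3/\delta)^{2LN}$ points. Let $\mathcal S$ be the set of pairs $\sigma=(x,e)$ of net points, and let $\sigma_0=(x_0,e_0)$ be the rounding of $(X,UX)$. Then $\|x_0-U^He_0\|\le2\delta$.

Put $w(\sigma)=\|\mathsf P_Fx\|^2+\|\mathsf P_Ve\|^2$. By Kantorovich duality [26, Thm. 5.10], the maximum of $\mathbb Ew(\sigma_0)$ over couplings of $\sigma_0$ with $(F,V)$ equals
$$\inf_{a:\mathcal S\to\mathbb R}\Big\{\mathbb E\max_\sigma[w(\sigma)+a(\sigma)]-\mathbb Ea(\sigma_0)\Big\}.$$
It suffices to prove that, for $L\ge L_0(N,\delta)$ and every $a$,
$$\mathbb E\max_\sigma[w(\sigma)+a(\sigma)]\ge\mathbb E\Big[a(\sigma_0)+\tfrac12\|x_0\|^2+\tfrac12\|e_0\|^2\Big]-8\delta. \tag{6}$$
Indeed, undoing the rounding then gives $\mathbb E\|\mathsf P_FX\|^2+\mathbb E\|\mathsf P_VUX\|^2\ge\mathbb E\|X\|^2-14\delta$. This is the lemma, because $\delta$ is arbitrary. All estimates below are uniform in $a$ and in the law of $X$.

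Let $\rho=4N\ln(3/\delta)/\delta$, so that $\ln|\mathcal S|\le\delta\rho L$. For $\beta\in[0,1-\delta]$, define
$$\Sigma=\Sigma_\beta=\frac1\rho\begin{pmatrix}I_N&\beta I_N\\ \beta I_N&I_N\end{pmatrix}.$$
Let $\Xi\in\mathbb C^{L\times2N}$ have i.i.d. $\mathcal{CN}(0,1/L)$ entries, independent of $(U,X)$. Then $F=\operatorname{span}\Xi$ and $V=UF$ are independent and uniform. For $\sigma=(x,e)$, write
$$y=[x,\ U^He]\in\mathbb C^{L\times2N},\qquad u=\Xi^Hy.$$

We also need a small perturbation. Regard $\mathbb C^{L\times2N}$ as a real Euclidean space. For $1\le q\le q_0$, let $\chi_q(y)=g_q\cdot y^{\otimes q}$, where the $g_q$ are independent standard Gaussian tensors. Thus
$$\mathbb E\chi_q(y)\chi_q(y')=(\operatorname{Re}\operatorname{tr}y^Hy')^q.$$
The usual net bound for Gaussian tensors gives $\mathbb E\sup_{\|y\|\le2}\|\nabla\chi_q(y)\|^2=O(L)$. The integer $q_0$ is chosen below, independently of $L$.

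Put $\gamma=L^{2/5}$, and let the finitely many observables $\mathcal O_i$ be:

- $\gamma\chi_q(yE)$, for $q\le q_0$ and $E$ in an orthonormal basis of the skew-Hermitian $2N\times2N$ matrices;
- the real and imaginary parts of the entries of $\gamma^2y^Hy$.

For a real vector $v$ and a matrix $\theta\in\mathbb C^{2N\times2N}$, define
$$\mathcal P(y)=\gamma\sum_q\chi_q(y)+\sum_iv_i\mathcal O_i(y),$$
$$\mathcal H(\sigma)=L\rho\big(a(\sigma)+\|y\|^2\big)-L\operatorname{tr}(y\Sigma^{-1}y^H)+2L\operatorname{Re}\operatorname{tr}(\theta^Hu)+\mathcal P(y).$$
With $Z=\sum_\sigma e^{\mathcal H(\sigma)}$, set
$$\Psi(\beta,\theta,v)=\mathbb E\ln Z-L\operatorname{tr}(\theta\Sigma\theta^H)-L^{9/10}\|v\|^2-\delta\rho L\beta .$$

By Jensen's inequality, including $\mathcal P$ raises $\mathbb E\ln Z$ by at most $O(\gamma^2)(1+\|v\|^2)$, and does not lower it when $v=0$. Also, $\mathbb E\ln Z$ grows at most linearly in $\theta$. So for large $L$ the function $\Psi$ attains its maximum, and $\|v\|=o(1)$ at any maximizer.

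**Claim.** *For a suitable $q_0$ and all large $L$, every maximizer of $\Psi$ has $\beta=0$.*

We first deduce (6) from the claim. A direct computation gives
$$\operatorname{tr}(y\Sigma^{-1}y^H)=\rho\Big(\frac{\|y\|^2}{1+\beta}+\frac{\beta\|x-U^He\|^2}{1-\beta^2}\Big).$$
Removing $\mathcal P$ and keeping only the term $\sigma_0$ in $Z$, we obtain
$$\Psi(1-\delta,0,0)\ge L\rho\Big(\mathbb E\big[a(\sigma_0)+\tfrac12\|x_0\|^2+\tfrac12\|e_0\|^2\big]-6\delta\Big).$$
At $\beta=0$ we have $\Sigma=I/\rho$, and
$$2\operatorname{Re}\operatorname{tr}(\theta^Hu)-\|\theta\|^2/\rho\le\rho\|u\|^2\le\rho\|\Xi\|_{\rm op}^2\,w(\sigma).$$
Since $\|\Xi\|^2_{\rm op}\to1$ in $L^1$ and $w\le2$, the claim implies
$$\max\Psi\le L\rho\Big(\mathbb E\max_\sigma[w(\sigma)+a(\sigma)]+\delta+o(1)\Big).$$
Comparing the two bounds on $\Psi$ proves (6).

### B. Three Properties of a Maximizer

Fix a maximizer. Let $\langle\cdot\rangle$ denote the average over independent samples $\sigma^1,\sigma^2,\dots$ from $e^{\mathcal H}/Z$. Define
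$$\mathbf R=(y^1)^Hy^2,\qquad \Delta=\tfrac12(y^1-y^2)^H(y^1-y^2)\succeq0.$$
Stationarity in $\theta$ gives
$$\bar u:=\mathbb E\langle u\rangle=\theta\Sigma. \tag{7}$$
In particular, $\theta$ is bounded.

*1) Concentration.* We show that $y^Hy$, $u$ and each $\chi_q(yE)/\gamma$ differ from their means under $\mathbb E\langle\cdot\rangle$ by $o(1)$ in $L^1$.

First, $\operatorname{Var}\ln Z=O(L)$ for parameters within distance one of the maximizer. This follows from the Poincaré inequality. The mean squared gradients of $\ln Z$ in $U$ and in $\Xi$ are $O(L^2)$, and the corresponding Poincaré constants are $O(1/L)$ (see [27] for $U$). The squared gradient in the $g_q$ is $O(\gamma^2)$.

Each real coordinate of $(\theta,v)$ multiplies an observable $\mathcal O$ in $\mathcal H$. Let $\psi(t)$ be $\ln Z$ after shifting that coordinate by $t$. Maximality gives
$$\mathbb E\psi(t)\le\mathbb E\psi(0)+t\,\mathbb E\langle\mathcal O\rangle+\kappa t^2,$$
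with $\kappa=L^{9/10}$ for a coordinate of $v$, and $\kappa=L/\rho$ for a coordinate of $\theta$. Thus $\mathbb E\langle(\mathcal O-\langle\mathcal O\rangle)^2\rangle=\mathbb E\psi''(0)\le2\kappa$.

Since $\psi$ is convex, $\psi'(0)=\langle\mathcal O\rangle$ lies between the difference quotients at $\pm t$. This gives
$$\mathbb E|\langle\mathcal O\rangle-\mathbb E\langle\mathcal O\rangle|=O(\kappa t+\sqrt L/t),\qquad 0<t\le1.$$
Optimizing over $t$, we get $\mathbb E\langle|\mathcal O-\mathbb E\langle\mathcal O\rangle|\rangle=O(\kappa^{1/2}L^{1/4})$. This is $o(\gamma^2)$ for $v$ and $o(L)$ for $\theta$, as required.

*2) A covariance bound.* We have
$$\mathbb E\langle\Delta\rangle\preceq\Sigma. \tag{8}$$
To see this, note that $\Psi$ depends on $\theta$ only through $\theta^H\theta$. Increasing $\theta^H\theta$ by $t\,\phi\phi^H$, for a vector $\phi$, is equivalent in law to adding $\sqrt t\,\xi\phi^H$ to $\Xi\theta$, with an independent $\xi\sim\mathcal{CN}(0,I/L)$. By Gaussian integration by parts, the right derivative of $\Psi$ at $t=0$ is $L\phi^H(\mathbb E\langle\Delta\rangle-\Sigma)\phi$. At a maximizer this cannot be positive.

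*3) Symmetry of the overlap.* For every $\eta>0$, we can choose $q_0$ so that, for all large $L$,
$$\mathbb E\langle\|\mathbf R-\mathbf R^H\|^2\rangle\le\eta. \tag{9}$$

Fix a basis matrix $E$, and put $\alpha_{\ell\ell'}=\operatorname{Re}\operatorname{tr}\big((y^\ell E)^Hy^{\ell'}\big)$. This array is bounded, exchangeable and antisymmetric. The sum of $\alpha_{12}^2$ over the basis equals $\|\mathbf R-\mathbf R^H\|^2/4$.

Let $\Phi$ be a function of $(\alpha_{\ell\ell'})_{\ell,\ell'\le k}$ with $|\Phi|\le1$. Integrating by parts in $g_q$, and using $\|v\|=o(1)$ and $\alpha_{11}=0$, gives
$$\gamma^{-1}\mathbb E\langle\Phi\,\chi_q(y^1E)\rangle=\mathbb E\Big\langle\Phi\Big(\sum_{\ell=2}^k\alpha_{1\ell}^q-k\,\alpha_{1,k+1}^q\Big)\Big\rangle+o(1).$$
For $\Phi=1$ the right side is $-\mathbb E\langle\alpha_{12}^q\rangle+o(1)$. By Property 1, the left side factorizes up to $o(1)$. We obtain the Ghirlanda–Guerra identities
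$$k\,\mathbb E\langle\Phi\,\alpha_{1,k+1}^q\rangle=\mathbb E\langle\Phi\rangle\,\mathbb E\langle\alpha_{12}^q\rangle+\sum_{\ell=2}^k\mathbb E\langle\Phi\,\alpha_{1\ell}^q\rangle+o(1). \tag{10}$$

Suppose that (9) fails for every $q_0$. Take $q_0\to\infty$, with $L$ growing fast enough that the errors in (10) vanish, and pass to a subsequential limit in law. For some $E$ this yields an exchangeable antisymmetric array with $\alpha_{12}\not\equiv0$ that satisfies (10) exactly for all $k$ and $q$. Since the array is bounded, (10) then holds for all bounded measurable $\Phi$, and with any bounded measurable function in place of the $q$th power.

By antisymmetry, $\pi_0:=\Pr(\alpha_{12}>0)>0$. Let $\mathcal E_k$ be the event that $\alpha_{1\ell}>0$ for all $2\le\ell\le k$. Then (10) gives
$$\Pr(\mathcal E_{k+1})=\Pr(\mathcal E_k)\,\frac{k-1+\pi_0}k,$$
so $\Pr(\mathcal E_k)$ is of order $k^{\pi_0-1}$. On the other hand, at most one of $k$ indices can have a positive entry against all the others. Exchangeability therefore gives $\Pr(\mathcal E_k)\le1/k$. This contradiction proves (9).

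### C. Proof of the Claim

Write $r=[r_x,r_e]=\mathsf P_F^\perp y$, and set
$$\Gamma=\mathbb E\langle r^Hr\rangle\succeq0,\qquad \mu=\operatorname{tr}\Gamma,\qquad O=2\operatorname{Re}\operatorname{tr}(r_x^Hr_e),\qquad \bar O=\mathbb E\langle O\rangle .$$
Since $\Xi^H\Xi\to I$, Property 1 gives $\Gamma=\mathbb E\langle y^Hy\rangle-\bar u^H\bar u+o(1)$. It also gives, in probability,
$$r^Hr=\Gamma+o(1),\qquad (r^1)^Hr^2=\Gamma-\Delta+\tfrac12(\mathbf R-\mathbf R^H)+o(1). \tag{11}$$

We first differentiate $\Psi$ in $\beta$. By (7),
$$L^{-1}\partial_\beta\Psi=-\operatorname{tr}\big[(\mathbb E\langle y^Hy\rangle-\bar u^H\bar u)\,\partial_\beta\Sigma^{-1}\big]-\delta\rho.$$
Using $\operatorname{tr}(\Gamma\Sigma^{-1})=\rho(\mu-\beta\bar O)/(1-\beta^2)$, this becomes
$$L^{-1}\partial_\beta\Psi=\frac\rho{1-\beta^2}\Big[\bar O-\frac{2\beta(\mu-\beta\bar O)}{1-\beta^2}\Big]-\delta\rho+o(1). \tag{12}$$

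We bound the bracket by integrating by parts on the unitary group. Condition on $\Xi$, and let $(K_i)$ be an orthonormal basis of the skew-Hermitian matrices supported on $F^\perp$. Then $\sum_iK_i^2=-(L-2N)\mathsf P_F^\perp$. Let $\partial_i$ be the derivative along $U^H\mapsto e^{tK_i}U^H$. This flow preserves the Haar measure and leaves $u$ unchanged. Put
$$\Omega=\begin{pmatrix}0&I_N\\-I_N&0\end{pmatrix},\qquad \Lambda=r\Omega r^H=r_xr_e^H-r_er_x^H.$$
Then
$$\partial_iO=\operatorname{Re}\operatorname{tr}(K_i^H\Lambda),\qquad\sum_i\partial_i^2O=-(L-2N)O,\qquad\partial_i\mathcal H=\frac{L\rho\beta}{1-\beta^2}\,\partial_iO+\partial_i\mathcal P .$$
The gradient of $\mathcal P$, maximized over $\sigma$, has expected norm $O(\gamma\sqrt L+\gamma^2)=o(L)$. The identity $\sum_i\mathbb E\,\partial_i\langle\partial_iO\rangle=0$ therefore gives
$$\bar O=\frac{\rho\beta}{1-\beta^2}\,\mathcal V+o(1),\qquad \mathcal V=\mathbb E\big[\langle\|\Lambda\|^2\rangle-\|\langle\Lambda\rangle\|^2\big]. \tag{13}$$

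For two samples, $\operatorname{tr}\big((\Lambda^1)^H\Lambda^2\big)=\operatorname{tr}(\Omega^H\mathbf R_\perp\Omega\mathbf R_\perp^H)$, where $\mathbf R_\perp=(r^1)^Hr^2$. By (9) and (11), up to an error $O(\sqrt\eta)+o(1)$,
$$\begin{aligned}\mathcal V&=\mathbb E\big\langle\operatorname{tr}(\Omega^H\Gamma\Omega\Gamma)-\operatorname{tr}\big(\Omega^H(\Gamma-\Delta)\Omega(\Gamma-\Delta)\big)\big\rangle\\&=2\operatorname{tr}\big(\Omega^H\Gamma\Omega\,\mathbb E\langle\Delta\rangle\big)-\mathbb E\big\langle\operatorname{tr}(\Omega^H\Delta\Omega\Delta)\big\rangle .\end{aligned}$$
The constant in $O(\sqrt\eta)$ does not depend on $q_0$. The last trace is nonnegative, as the trace of a product of two positive semidefinite matrices. Since $\Omega^H\Gamma\Omega\succeq0$, (8) gives
$$\mathcal V\le2\operatorname{tr}(\Omega^H\Gamma\Omega\Sigma)+O(\sqrt\eta)+o(1)=\frac2\rho(\mu-\beta\bar O)+O(\sqrt\eta)+o(1).$$

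Substituting this into (13) shows that the bracket in (12) is at most $O(\sqrt\eta)+o(1)$. Choose $\eta$ small in terms of $N$ and $\delta$, and choose $q_0$ accordingly. Then $\partial_\beta\Psi<0$ at every maximizer for all large $L$. A maximizer with $\beta>0$ would require $\partial_\beta\Psi\ge0$, so $\beta=0$. This proves the claim and Lemma 1. ∎
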